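\documentclass[12pt,a4paper]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Ric}{\mathrm{Ric}}

\title{Distance functions and Einstein equations:\\
Finite curvature and structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distance function measured between two separated laboratories gives
the metric {\em in} each of them. We determine what it says about the
region {\em between} them. From its second derivatives at two events we
construct a {\em finite curvature}, which is the best possible upper
bound for the Ricci curvature integrated along the connecting geodesic.
We then extend Coll's structure theorem to Einstein equations. One
explicit inequality is necessary for a proposed distance function to
belong to a vacuum space-time. When strict, it is also sufficient, to
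any finite order. The same inequality is the optimal finite form of the
strong energy condition.
\end{abstract}

\section{Introduction}

A distance function can be questioned in two ways. As a {\em
geometrical object}, one asks whether it comes from a metric, and from
which one. As a {\em physical object}, one asks what matter and what
gravitational field could have produced it.

Coll \cite{Coll13,Coll17} addressed the first question with his {\em
structure theorem}, a differential identity for distance functions, and
with a formula for their metric. He had in view distances measured
between two small groups of events far from each other. He left open
the search for a finite version of curvature, needed to reach the energy
content of the fields.

This paper answers the second question, up to a limiting case and to
any finite order. It has two aims: to give a finite curvature with an
exact meaning at any distance (Theorem 1), and to give a structure
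theorem that includes the field equations and constructs the space-time
between the two groups (Theorems 2 and 3).

\section{Perspectives}

\subsection{Proposed distance functions}

Let $U$ and $V$ be two small four-dimensional regions, the {\em
laboratories}, with metrics $g_U$, $g_V$ of signature $(-+++)$. We call
{\em proposed distance function} a smooth function $D>0$ on $U\times V$
such that
\begin{equation}\label{HJ}
g_U^{-1}(d_xD,d_xD)=-1=g_V^{-1}(d_yD,d_yD).
\end{equation}
Theorems 3 and 4 of \cite{Coll13} serve to decide whether such metrics
exist and to compute them. We start where they end, and use only
(\ref{HJ}).

These equations leave much freedom. For any $g_U$ and $g_V$, the values
of $D$ on the product of two spacelike hypersurfaces can be chosen at
will, because the two Cauchy problems act on different variables and
commute. Thus (\ref{HJ}) does not provide a space-time joining the
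laboratories, and still less one that obeys Einstein equations.

We say that $D$ {\em belongs} to a space-time containing the
laboratories if it is the proper length of the geodesics close to a
timelike geodesic without conjugate points. Synge's world function
\cite{Synge} is then $\Omega=-D^2/2$.

\subsection{What was known about the region in between}

If $\Ric(\dot\gamma,\dot\gamma)\ge0$ along the connecting geodesic
$\gamma$, as the strong energy condition demands, Raychaudhuri's
equation gives two classical constraints:
\begin{itemize}
\item[*] the d'Alembertian comparison, $\Box_x\Omega\le4$ and
$\Box_y\Omega\le4$ (see \cite{Esch}, and \cite{Braun} for its recent
extension to Lipschitz metrics),
\item[*] the inequality $\Delta\ge1$ for the van Vleck determinant
\cite{Visser}.
\end{itemize}
Theorem 2 contains both, and shows that they are not sufficient. I have
not found Theorems 1--3 in the literature, but several of the tools have
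precedents:
\begin{itemize}
\item[-] The integration of the Riccati equation goes back to Hopf and
Green \cite{HopfGreen}. Its matrix form was used for trace inequalities
by Benguria and Loss \cite{BL}.
\item[-] That fast gravitational waves act as positive energy is the
idea of Isaacson and Burnett \cite{IB}.
\item[-] Small changes of the jets of a geodesic flow, by metrics
subject to no field equation, were obtained by Klingenberg and Takens
\cite{KT}. For the linear part, Lazrag \cite{Lazrag} used control
theory, as we shall.
\item[-] The expansion of a vacuum metric around a geodesic, with free
tidal multipoles, is due to Zhang and others \cite{Zhang}. The analytic
Cauchy problem is that of Darmois \cite{Darmois}.
\end{itemize}

\subsection{The second derivatives of the world function}

Let $\gamma:[0,1]\to M$ be a timelike or null geodesic from $x$ to $y$
in a space-time of dimension $n$. Its {\em screen} is
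$\dot\gamma^\perp$ in the timelike case and
$\dot\gamma^\perp/\dot\gamma$ in the null case. It is a Euclidean space
of dimension $m=n-1$ or $m=n-2$. In a parallel frame of the screen,
Jacobi fields obey
\[
J''+R(t)J=0,\qquad \tr R=\Ric(\dot\gamma,\dot\gamma),
\]
where the {\em tidal matrix} $R$ is symmetric. We suppose $R$ {\em
disconjugate}: the matrix solution $Y$ with $Y(0)=0$, $Y'(0)=1$ is
invertible on $(0,1]$. Equivalently, the index form
$I(J)=\int_0^1(|J'|^2-J\cdot RJ)\,dt$ is positive on the fields
vanishing at both ends.

The Jacobi field with $J(0)=X$, $J(1)=Z$ satisfies
\begin{equation}\label{triple}
J'(0)=-AX+BZ,\qquad J'(1)=-B^TX+CZ,
\end{equation}
with $A$, $C$ symmetric and $B=Y(1)^{-1}$. It minimizes $I$ for its end
values, and the minimum is $X\cdot AX-2X\cdot BZ+Z\cdot CZ$. We call
$(A,B,C)$ the {\em triple} of $R$. It is equivalent to the symplectic
{\em transfer matrix}, which sends $(J,J')(0)$ to $(J,J')(1)$.

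Since $\nabla_x\Omega=-\dot\gamma(0)$ and $\nabla_y\Omega=\dot\gamma(1)$,
the matrices $A$, $C$ and $-B$ are the restrictions to the screens of
the two Hessians of $\Omega$ and of its mixed derivative. The remaining
eigenvalues of the Hessians equal $1$, as follows by differentiating
$g^{-1}(d\Omega,d\Omega)=2\Omega$. Our invariants are:
\begin{itemize}
\item[*] the {\em deficits} $\alpha\equiv n-\Box_x\Omega=m-\tr A$ and
$\beta\equiv n-\Box_y\Omega=m-\tr C$,
\item[*] the singular values $0<b_1\le\dots\le b_m$ of $B$, whose
product is the van Vleck determinant $\Delta$.
\end{itemize}
They need only $\Omega$ and the metrics of the laboratories, and no
parallel transport between them. They are therefore defined for any
proposed distance function with invertible $B$. In flat space-time
$\alpha=\beta=0$ and $b_i=1$.

For $b>0$, define $\theta=\theta(b)$ and $F(b)$ by
\begin{equation}\label{F}
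\frac{\theta}{\sin\theta}=b,\qquad
F(b)\equiv\theta^2+2\theta\cot\theta=\theta^2+2b\cos\theta .
\end{equation}
Here $\theta\in[0,\pi)$ if $b\ge1$, and $\theta=i\mu$ with $\mu>0$ if
$b<1$. The functions $\theta^2$, $\cos\theta$ and $F$ are real analytic
in $b$, and
\begin{equation}\label{Fprime}
F(1)=2,\qquad F'=2\cos\theta,\qquad F-bF'=\theta^2 .
\end{equation}
The constant tidal matrix $\diag(\theta(b_i)^2)$ is disconjugate, with
\begin{equation}\label{const}
B=\diag(b_i),\qquad A=C=\diag\big(b_i\cos\theta(b_i)\big).
\end{equation}

\section{Prospects}

\subsection{A finite version of curvature}

Define the {\em finite tidal operator} $\cal T$ and the {\em finite
Ricci curvature} $\cal R$ of the pair $(x,y)$ by
\[
{\cal T}\equiv\theta\big(\sqrt{BB^T}\,\big)^2,\qquad
{\cal R}\equiv\alpha+\beta+\sum_{i=1}^m\big(F(b_i)-2\big).
\]
Then we have:

\medskip
{\bf Theorem 1.-} (finite curvature) {\em Along any timelike or null
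geodesic without conjugate points,}
\begin{equation}\label{main}
\int_0^1\Ric(\dot\gamma,\dot\gamma)\,dt\le{\cal R}.
\end{equation}
{\em Equality holds if and only if the tidal matrix is constant, and
then $R={\cal T}$.}

\medskip
{\em Proof.} We must show that $\int\tr R+\tr A+\tr C\le\sum F(b_i)$.
Choose the frame so that $B=\diag(b_i)\,O$ with $O$ orthogonal, and
write $\theta_i=\theta(b_i)$. Put
\[
\begin{array}{lll}
\mu_i=|\theta_i|, & N_i=0 & \mbox{if } b_i<1,\\
\mu_i=0, & N_i=\theta_i^2/\cos^2(\theta_i/2) & \mbox{if } b_i\ge1 .
\end{array}
\]
Both $e^{-\mu_i}$ and $N_i$ are non-decreasing in $i$.

{\em Step 1: a Riccati identity.} Let $W$ be the matrix solution with
$W(0)=1$ and $W(1)=O^T\diag(e^{-\mu_i})$. By (\ref{triple}),
\[
W'(0)=-A+\diag(b_ie^{-\mu_i})
\]
is symmetric, so $W^TW'$ is symmetric for all $t$.

The matrix $W(t)$ is invertible. Indeed, suppose $W(t_0)v=0$ with
$v\ne0$ and $0<t_0<1$. The field equal to $Wv$ up to $t_0$, and to zero
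afterwards, has index $-v\cdot W'(0)v<v\cdot Av$. But $v\cdot Av$ is
the minimum for its end values.

So $P=W'W^{-1}$ is symmetric and satisfies $P'+P^2+R=0$, with
$P(1)=C-O^T\diag(b_ie^{\mu_i})O$. Integrating the trace,
\begin{equation}\label{ric}
\int_0^1\tr R+\tr A+\tr C=\sum_i2b_i\cosh\mu_i-\int_0^1\tr P^2 .
\end{equation}
Moreover $Y(t)=W(t)\int_0^t(W^TW)^{-1}$, since both sides are solutions
with the same initial data. At $t=1$ this gives
\begin{equation}\label{mean}
\int_0^1(W^TW)^{-1}dt=\diag(e^{\mu_i}/b_i).
\end{equation}

{\em Step 2: reduction to scalars.} Let $\sigma_1\le\dots\le\sigma_m$
be the singular values of $W(t)$. They are Lipschitz functions, with
$\sigma_i(0)=1$ and $\sigma_i(1)=e^{-\mu_i}$. Their squares are the
eigenvalues of $\Lambda=WW^T$, and $\Lambda'=P\Lambda+\Lambda P$. By
first order perturbation of eigenvalues \cite[Ch.~II, \S5]{Kato}, for
almost every $t$ the numbers $\sigma_i'/\sigma_i$ are the diagonal
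entries of $P$ in an orthonormal eigenbasis of $\Lambda$. Hence
\begin{equation}\label{pinch}
\tr P^2\ge\sum_i(\sigma_i'/\sigma_i)^2 .
\end{equation}
The trace of a product of two symmetric matrices is at least the sum of
the products of their oppositely ordered eigenvalues. Applied to
$\diag(N_i)$ and $(W^TW)^{-1}$, with (\ref{mean}), this gives
$\sum N_i\int\sigma_i^{-2}\le\sum N_i/b_i$. With $u_i=\log\sigma_i$ we
obtain
\begin{equation}\label{scalar}
\int_0^1\tr P^2\ge\sum_i\Big[\int_0^1\big(u_i'^2+N_ie^{-2u_i}\big)dt
-\frac{N_i}{b_i}\Big].
\end{equation}

{\em Step 3: the scalar problems.} For fixed end values, each bracket is
strictly convex in $u_i$. Its unique minimizer is the solution of
$u''=-N_ie^{-2u}$, namely
\begin{equation}\label{minimizers}
\sigma_i=e^{-\mu_it}\quad(b_i<1),\qquad
\sigma_i=\frac{\cos(\theta_i(t-\frac12))}{\cos(\theta_i/2)}
\quad(b_i\ge1).
\end{equation}
In the first case the bracket equals $\mu_i^2$. In the second,
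$\int\sigma_i^{-2}=1/b_i$ and the bracket equals
$2\theta_i\tan(\theta_i/2)-\theta_i^2$. In both cases this is
$2b_i\cosh\mu_i-F(b_i)$. With (\ref{ric}), the inequality follows.

{\em Step 4: equality.} By (\ref{const}), a constant $R$ gives equality
and $R={\cal T}$. Conversely, equality forces (\ref{minimizers}), and
equality in (\ref{pinch}) almost everywhere. So $P$ commutes with
$\Lambda$, and then $\Lambda'$ does too. The functions
(\ref{minimizers}) for different values of $b_i$ never meet in $(0,1)$.
The spectral projections $\Pi$ of $\Lambda$ are therefore smooth there,
and $[\Lambda,\Lambda']=0$ gives $\Pi'=0$. Thus $P$ is diagonal in a
fixed basis, and $R=-P'-P^2$ has the constant entries
$-\sigma_i''/\sigma_i=\theta_i^2$. $\Box$

\medskip
Observe that $\cal T$ and $\cal R$ are {\em exactly} the tidal matrix
and its trace in any locally symmetric space-time, whatever the
distance. In general, let $y$ tend to $x$ along a geodesic of unit
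tangent $u$. Then $R(t)=D^2Riem(\cdot,u)u+O(D^3)$, and so
\[
{\cal T}=D^2Riem(\cdot,u)u+O(D^3),\qquad
{\cal R}=\int_0^1\Ric(\dot\gamma,\dot\gamma)\,dt+O(D^6).
\]
The first relation recovers the whole Riemann tensor as $u$ varies. The
second holds because the difference of the two sides of (\ref{main}) is
a smooth non-negative functional of $R$ that vanishes on constants. It
is thus of second order in $R(t)-R(0)$.

To see that (\ref{main}) cannot be improved, and for later use, we need
two ways of modifying a tidal matrix.

\medskip
{\bf Lemma 1.-} {\em Let $m\ge2$, and let $R$ be smooth and
disconjugate, with triple $(A_*,B,C_*)$.

{\rm (i)} Let $A$, $C$ be symmetric, and let $\chi\ge0$ be a smooth
function of integral one that concentrates at $t=0$. Then
$R+(A_*-A)\chi(t)+(C_*-C)\chi(1-t)$ is eventually disconjugate, and its
triple tends to $(A,B,C)$.

{\rm (ii)} For any smooth $\rho(t)>0$ there are smooth disconjugate
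matrices $R_N$, with $\tr R_N=\tr R-\rho$, whose triples tend to that
of $R$.}

\medskip
{\em Proof.} (i) In the limit, $J'$ jumps by $-(A_*-A)X$ at $t=0$ and
by $-(C_*-C)Z$ at $t=1$. By (\ref{triple}), the limit triple is
$(A,B,C)$.

(ii) Take a constant symmetric $E$ with $\tr E=0$ and $\tr E^2=1$, and
put
\[
Q_N=\sqrt{2\rho}\,\sin(N\pi t)\,E,\qquad R_N=R-\rho E^2+Q_N' .
\]
In the variables $J$ and $p=J'+Q_NJ$, the Jacobi equation of $R_N$ is
\[
J'=p-Q_NJ,\qquad p'=-(R-\rho E^2+Q_N^2)J+Q_Np .
\]
The coefficients are uniformly bounded, and $Q_N\to0$,
$Q_N^2\to\rho E^2$ weakly. So the solutions converge uniformly to those
of $J'=p$, $p'=-RJ$. At both ends $p=J'$, which gives the convergence
of the transfer matrices.

In both cases $Y(t)$ converges uniformly to the matrix $Y$ of $R$, and
$Y(t)=t+O(t^2)$ uniformly. Disconjugacy is therefore preserved. $\Box$

\medskip
Now take any triple with $B$ invertible, and choose the frames at the
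two ends so that $B=\diag(b_i)$. Applying (i) to the constant matrix of
(\ref{const}), we approach this triple with $\int\tr R={\cal R}$. By
(ii) we can then lower the integral by any amount. Every smooth $R$ is
the tidal matrix of the axis $\xi=0$ of the metric
$-(1+\xi\cdot R\xi)dt^2+d\xi^2$. In short, for timelike geodesics:
\begin{quote}
{\em The second derivatives of the world function give the upper bound
$\cal R$ for the integrated Ricci curvature. They give no better
continuous upper bound, and no lower bound.}
\end{quote}

\subsection{The finite form of the energy condition}

The strong energy condition implies ${\cal R}\ge0$, but it says more.
Introduce
\begin{equation}\label{Psi}
G(\lambda)\equiv\frac1{2\lambda}\sum_{i=1}^m
\big(F(\lambda)-F(\lambda b_i)\big),\qquad
\Psi(b)\equiv\sup_{\lambda>0}G(\lambda).
\end{equation}
From (\ref{Fprime}),
\begin{equation}\label{Gprime}
G'=\frac1{2\lambda^2}\sum_i
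\big(\theta(\lambda b_i)^2-\theta(\lambda)^2\big),\qquad
(\lambda G)'=\sum_i
\big(\cos\theta(\lambda)-b_i\cos\theta(\lambda b_i)\big).
\end{equation}
As $\lambda\to\infty$, both $G$ and $(\lambda G)'$ tend to
$\sum(b_i-1)$. For small $\lambda$, put $\hat F(z)=F(e^z)$. As
$z\to-\infty$ we have $\hat F'=2\mu\coth\mu\to+\infty$ and
$\hat F''\to-2$. Taylor's formula then gives
\[
2\lambda G=-\hat F'(\log\lambda)\log\Delta+\sum_i(\log b_i)^2+o(1)
\qquad(\lambda\to0).
\]
These limits are locally uniform in $b$. Hence there are three cases:
\begin{itemize}
\item[-] if $\Delta>1$, then $G\to-\infty$ as $\lambda\to0$, and $\Psi$
is finite, positive and continuous in $b$,
\item[-] if all $b_i=1$, then $G\equiv0$ and $\Psi=0$,
\item[-] otherwise, $\Psi=+\infty$.
\end{itemize}

{\bf Theorem 2.-} (finite energy condition) {\em If
$\Ric(\dot\gamma,\dot\gamma)\ge0$ along a timelike or null geodesic
without conjugate points, then}
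\begin{equation}\label{weak}
\alpha\ge0,\qquad\beta\ge0,\qquad\sqrt{\alpha\beta}\ge\Psi(b).
\end{equation}
{\em If, in addition, $\Ric(\dot\gamma,\dot\gamma)$ does not vanish
identically, then}
\begin{equation}\label{strict}
\Delta>1,\qquad\alpha>0,\qquad\beta>0,\qquad\sqrt{\alpha\beta}>\Psi(b).
\end{equation}

{\em Proof.} For $\lambda,\kappa>0$, put $\varphi=\theta(\lambda)$ and
\[
w(t)=\kappa(1-t)^2+2t(1-t)\cos\varphi+t^2/\kappa>0 .
\]
One checks that $f=\sqrt w$ satisfies $f^3f''=\sin^2\varphi$, and that
$\int_0^1dt/w=\varphi/\sin\varphi=\lambda$. Make the Liouville change
$\tau=\lambda^{-1}\int_0^tdt/w$, $\tilde J=J/f$. Then
$d\tilde J/d\tau=\lambda(fJ'-f'J)$, and $\tilde J$ obeys on $[0,1]$ a
disconjugate Jacobi equation with
\begin{equation}\label{liouville}
\begin{array}{ll}
\tilde R=\lambda^2w^2R+\varphi^2, & \tilde B=\lambda B,\\[1mm]
\tilde A=\lambda\big(\cos\varphi-\kappa(1-A)\big), &
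\tilde C=\lambda\big(\cos\varphi-(1-C)/\kappa\big).
\end{array}
\end{equation}
Theorem 1, applied to $\tilde R$, reads
\begin{equation}\label{weighted}
\int_0^1w\tr R\,dt\le\kappa\alpha+\beta/\kappa-2G(\lambda).
\end{equation}
Since $\tr R\ge0$ and $\cos\varphi>-1$, taking the supremum over
$\lambda$ gives
\[
\kappa\alpha+\beta/\kappa\ge2\Psi+
\int_0^1\big(\sqrt\kappa\,(1-t)-t/\sqrt\kappa\big)^2\tr R\,dt .
\]
Letting $\kappa\to\infty$ and $\kappa\to0$, we find
$\alpha\ge\int(1-t)^2\tr R$ and $\beta\ge\int t^2\tr R$. The infimum of
the left hand side over $\kappa$ is $2\sqrt{\alpha\beta}$, which proves
(\ref{weak}).

If $\tr R\not\equiv0$, then $\alpha,\beta>0$, and the choice
$\kappa=\sqrt{\beta/\alpha}$ gives $\sqrt{\alpha\beta}>\Psi$. Since
$\Psi$ is finite, either $\Delta>1$ or $G\equiv0$. The second case
contradicts (\ref{weighted}) as $\lambda\to0$, because then
$\cos\varphi\to+\infty$. $\Box$

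\medskip
Note that (\ref{weak}) includes $\Delta\ge1$, which is needed for
$\Psi$ to be finite. In a large domain, $\Psi$ is elementary:
\[
\Psi(b)=\sum_i(b_i-1)\qquad\mbox{if}\qquad\sum_i1/b_i\le m .
\]
Indeed, $\sin\sqrt z/\sqrt z=\prod_k(1-z/k^2\pi^2)$ is decreasing and
convex for $z<\pi^2$. So $\theta^2$ is a decreasing convex function of
$1/b$, and Jensen's inequality gives $G'\ge0$ in (\ref{Gprime}).

For example, let $m=3$, $A=C=\frac23$ and $B=2$. Then $\alpha=\beta=1$
and $\Delta=8$, so both classical tests are passed. But $\Psi=3$. A
proposed distance function with this triple, even with two flat
laboratories, can only belong to a space-time that violates the strong
energy condition between them.

\subsection{The structure theorem in vacuum}

We now take $n=4$ and $m=3$, and show that Theorem 2 is all that
Einstein equations have to say.

\medskip
{\bf Theorem 3.-} (structure theorem for vacuum distance functions)
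{\em Let $D$ be a proposed distance function whose metrics $g_U$, $g_V$
are Ricci-flat, and let $\alpha$, $\beta$, $b_i$ be its invariants at
$(x_0,y_0)$.

{\rm (a)} If $D$ belongs to a vacuum space-time, then {\rm(\ref{weak})}
holds.

{\rm (b)} If {\rm(\ref{strict})} holds, then for every $K$ there is an
analytic vacuum space-time, with charts around two of its events, such
that its metric coincides with $g_U$ at $x_0$ and with $g_V$ at $y_0$,
and its Lorentzian distance\footnote{The supremum of the proper lengths
of all the causal curves between two events.} coincides with $D$ at
$(x_0,y_0)$, with all derivatives up to order $K$.}

\medskip
Observe that the set (\ref{strict}) is open, and that it is dense in
the set (\ref{weak}): increase $\alpha$ and $\beta$ slightly, and if
all $b_i=1$ replace them by $1+\epsilon$. So the two conditions differ
only by a boundary. Both concern second derivatives alone. The higher
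derivatives across the geodesic are completely free, and no new
differential identity of any order can be added to those of the
laboratories.

Joining Theorems 2 and 3, we also obtain:

\medskip
{\bf Corollary.-} {\em Suppose that a timelike geodesic without
conjugate points joins two vacuum laboratories through matter, with
$\Ric(\dot\gamma,\dot\gamma)\ge0$ and not identically zero. Then, to
any given order at its ends, the distance function is also that of a
vacuum space-time.}

\medskip
Part (a) of Theorem 3 is a case of Theorem 2. For (b), we construct
first the tidal matrix and then the metric. Fix $K\ge2$.

\subsubsection{The tidal matrix}

Let ${\cal P}_k$ be the space of homogeneous polynomials of degree $k$
on the $2m$-dimensional space of Jacobi fields. Let ${\cal S}_k$ be its
subspace spanned by the functions $J\mapsto H(J(t))$, where $t$ runs
over the interval of definition of $R$ and $H$ over the harmonic
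homogeneous polynomials of degree $k$. We call $R$ {\em rich} if
${\cal S}_k={\cal P}_k$ for $2\le k\le K$.

Richness, like disconjugacy, is an open condition in $L^1$. A variation
$\delta R$ changes the transfer matrix by the infinitesimal symplectic
map with Hamiltonian $\frac12\int J\cdot\delta R\,J\,dt$. So, by the
case $k=2$, the transfer matrix is a {\em submersion} at a rich $R$,
from the traceless tidal matrices to the symplectic group.

\medskip
{\bf Lemma 2.-} {\em Let a triple satisfy {\rm(\ref{strict})}. After an
orthogonal change of the frame at $t=1$, it is the triple of a
traceless, disconjugate and rich matrix $R(t)$, polynomial in $t$. The
Taylor coefficients of $R$ at $t=0$ and $t=1$, up to order $K$, may be
any traceless symmetric matrices.}

\medskip
{\em Proof. Step 1: approximate realization.} Choose the final frame so
that $B$ is symmetric and positive, and work in an eigenbasis of $B$.
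There is a $\lambda$ with
\[
G'(\lambda)\ge0,\qquad\psi\equiv(\lambda G)'<\sqrt{\alpha\beta}.
\]
Indeed, if $G'$ has a zero, then $\psi=G\le\Psi$ there. If not, then
$G'>0$ everywhere, because $G\to-\infty$ at $0$. In that case $\psi$
tends to $G(\infty)\le\Psi$, and we take $\lambda$ large.

Put $\kappa=\sqrt{\beta/\alpha}$, and let $R_*$ correspond under
(\ref{liouville}) to the constant matrix
$\tilde R=\diag(\theta(\lambda b_i)^2)$. By (\ref{const}) and
(\ref{Gprime}), $R_*$ is disconjugate, its triple has the given $B$,
and
\[
\tr R_*=2G'/w^2\ge0,\qquad
\alpha_*=\psi/\kappa<\alpha,\qquad\beta_*=\kappa\psi<\beta .
\]
So $A_*-A$ and $C_*-C$ have positive trace. By Lemma 1(i), the given
triple is a limit of triples of disconjugate matrices of non-negative
trace. Add a small positive constant and apply Lemma 1(ii) with $\rho$
equal to the trace. The given triple is then a limit of triples of
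traceless disconjugate matrices.

{\em Step 2: rich matrices exist on any interval $[0,\delta]$.}
Consider the piecewise constant traceless matrices of norm at most $1$
on intervals $[0,\delta']$ with $\delta'<\delta$. Take one for which
$\sum_{k=2}^K\dim{\cal S}_k$ is maximal, and identify a Jacobi field
with $(q,p)=(J,J')(\delta')$.

By maximality, no short continuation by constant pieces
$S_1,\dots,S_j$ enlarges ${\cal S}_k$. Differentiating with respect to
the durations of these pieces, we find
$L_1\cdots L_jH\in{\cal S}_k$. Here $L_i$ is the Hamiltonian vector
field of $\frac12(|p|^2+q\cdot S_iq)$, and $H=H(q)$ is any harmonic
polynomial of degree $k$. So ${\cal S}_k$ contains a non-zero submodule
of ${\cal P}_k$ for the Lie algebra generated by these Hamiltonians.

This algebra contains $|p|^2$ and $q\cdot Sq$ for $S$ traceless. By
Poisson brackets it contains $q\cdot Sp$, and then $q\cdot S^2q$, which
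is not traceless. So it contains all the quadratic forms in $q$, and,
after two brackets with $|p|^2$, all those in $p$. It is therefore the
whole symplectic algebra, for which ${\cal P}_k$ is irreducible. Thus
${\cal S}_k={\cal P}_k$. Extending by zero, we obtain a rich $R_0$ on
$[0,\delta]$, with transfer matrix $\Phi_0=1+O(\delta)$.

{\em Step 3: exact realization.} Let $\Phi$ be the transfer matrix of
the given triple. Regard $\Phi\Phi_0^{-1}$ as a transfer matrix over
$[\delta,1]$, and rescale this interval to unit length. For small
$\delta$, its triple still satisfies the open condition
(\ref{strict}). By Step 1, after a change of the final frame,
$\Phi\Phi_0^{-1}$ is a limit of transfer matrices $\Phi_j$ of traceless
disconjugate matrices on $[\delta,1]$.

Then $\Phi_j^{-1}\Phi\to\Phi_0$. By the submersion property, for large
$j$ this is the transfer matrix of a traceless rich matrix on
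$[0,\delta]$, uniformly close to $R_0$. The concatenation of the two
pieces is rich, and its transfer matrix is exactly $\Phi$.

It is also disconjugate. Each piece is disconjugate, so the index of a
field that vanishes at $0$ and $1$ and equals $X$ at $\delta$ is at
least $X\cdot(C_{[0,\delta]}+A_{[\delta,1]})X$. Here
$C_{[0,\delta]}=1/\delta+O(\delta)$, whereas $A_{[\delta,1]}$ remains
bounded as $\delta\to0$.

{\em Step 4: polynomials.} Traceless polynomial matrices with prescribed
Taylor coefficients at the ends are dense in $L^1$ among traceless
matrices. Approximate the concatenation by one of them. The submersion
property already holds on a finite-dimensional space of polynomial
variations vanishing to order $K$ at both ends. A small correction in
this space restores the transfer matrix $\Phi$. $\Box$

\subsubsection{Completion of an approximate vacuum metric}

We use coordinates $(t,\xi^1,\xi^2,\xi^3)$ near the segment $\xi=0$,
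$0\le t\le1$, and write $\eta$ for the Minkowski metric. The next lemma
is a form of the classical analytic existence theorem. We include the
proof to keep track of the orders.

\medskip
{\bf Lemma 3.-} {\em Let $g_0=\eta+O(|\xi|^2)$ be analytic near the
segment, with $\Ric(g_0)=O(|\xi|^{K-1})$. Then there is an analytic
Ricci-flat metric $g=g_0+O(|\xi|^{K+1})$ near the segment.}

\medskip
{\em Proof.} Take Gaussian coordinates off the timelike hypersurface
$\xi^3=0$, so that $g_0=dz^2+h_0(z)$. This preserves orders of
vanishing along the segment. On $z=0$, we look for a first fundamental
form $e^{2u}h_0$ and a momentum $\pi^{ab}$ (the second fundamental form
minus its trace times the metric). We keep $\pi^{tt}$, $\pi^{t1}$ and
$\pi^{11}$ equal to those of $g_0$.

The Gauss constraint can be solved for $\partial_2^2u$, and the Codazzi
constraints for the three $\partial_2\pi^{2a}$. This is a
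Cauchy--Kovalevskaya system in $\xi^2$. We solve it with the data of
$g_0$ on $\xi^2=0$. The fields of $g_0$ satisfy it up to
$O(|\xi|^{K-1})$, and its right hand sides contain at most two
derivatives of $u$ and one of $\pi$. Induction on the powers of $\xi^2$
gives
\[
u=O(|\xi|^{K+1}),\qquad\pi-\pi_0=O(|\xi|^K).
\]
With these data, solve the tangential equations $\Ric_{ab}=0$ for
$g=dz^2+h(z)$. They form a second order Cauchy--Kovalevskaya system in
$z$, and the same induction gives $h-h_0=O(|\xi|^{K+1})$. The Bianchi
identities propagate the constraints, so $g$ is Ricci-flat. The local
solutions glue along the compact segment by uniqueness. $\Box$

\subsubsection{Proof of Theorem 3(b)}

A constant rescaling, which does not change the invariants, gives
$D(x_0,y_0)=1$. Take Fermi coordinates $(t,\xi)$ in $U$ and in $V$
along the geodesics tangent to the gradients of $D$, with
\[
x_0=(0,0),\quad y_0=(1,0),\quad d_xD=-dt\mbox{ at }x_0,\quad
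d_yD=dt\mbox{ at }y_0 .
\]
Both metrics are then $\eta+O(|\xi|^2)$, and
\begin{equation}\label{slices}
D(0,X;1,Z)=1-\tfrac12\big(X\cdot AX-2X\cdot BZ+Z\cdot CZ\big)+\dots
\end{equation}
Use at $y_0$ the frame given by Lemma 2. Take the matrix $R$ of that
lemma, with the Taylor coefficients of the tidal matrices of $g_U$ and
$g_V$. These are traceless, since the laboratories are Ricci-flat.

We construct $g_0=\eta+h_2+\dots+h_K$, where $h_k$ is homogeneous of
degree $k$ in $\xi$ and polynomial in $t$.

{\em Step 1: the field equations.} The part of degree $k-2$ of
$\Ric(g_0)$ is ${\cal L}h_k+s_k$. Here $\cal L$ is the linearized Ricci
operator of $\eta$ with the $t$-derivatives omitted, and $s_k$ depends
only on $h_2,\dots,h_{k-1}$. Denote trace reversal by a bar. If the
parts of lower degree vanish, the Bianchi identity gives
$\partial_i\bar s_{k\,i\nu}=0$. To have ${\cal L}h_k+s_k=0$ it suffices
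that
\[
\nabla^2\bar h_k=2\bar s_k,\qquad\partial_i\bar h_{k\,i\nu}=0 .
\]
Solve the first equation in homogeneous polynomials. The divergence
$v_\nu$ of the solution is then harmonic. Let $\partial_1^{-1}$ be a
right inverse of $\partial_1$ on harmonic homogeneous polynomials.
Subtract the harmonic symmetric matrix $e$ whose only non-zero entries
are
\[
e_{1\nu}=e_{\nu1}=\partial_1^{-1}v_\nu\quad(\nu\ne1),\qquad
e_{11}=\partial_1^{-1}(v_1-\partial_2e_{21}-\partial_3e_{31}).
\]
Its divergence is $v_\nu$, so both equations now hold. We may still add
any polynomial in $t$ with values in $\ker{\cal L}$. For every harmonic
$H$, this kernel contains the {\em Newtonian field}
$H\,(dt^2+d\xi^2)$.

{\em Step 2: the laboratories.} We require $h_k$ to agree with the
corresponding terms of $g_U$ at $t=0$, and of $g_V$ at $t=1$, up to
order $K-k$ in $t$. Suppose this holds for the lower degrees. Then
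$s_k$ agrees with the sources of the two laboratories up to order
$K-k$. Since these are Ricci-flat, the discrepancies in the Taylor
coefficients of $h_k$ lie in $\ker{\cal L}$. Hermite interpolation in
$t$, with values in this kernel, removes them.

For $k=2$, where $s_2=0$, we start from the Newtonian field of
$H=-\xi\cdot R(t)\xi$. The discrepancies have no $tt$ component, so we
can keep $(h_2)_{tt}=-\xi\cdot R\xi$. The axis is then a geodesic with
tidal matrix $R$.

{\em Step 3: the distances.} The length $\hat D(0,X;1,Z)$ of the nearby
geodesics is the critical value of
\[
\int_0^1\big(-g_{tt}-2g_{ti}\dot\xi^i-g_{ij}\dot\xi^i\dot\xi^j\big)^{1/2}dt,
\qquad\xi(0)=X,\quad\xi(1)=Z .
\]
By Lemma 2 it agrees with (\ref{slices}) up to degree two. Let $k\ge3$.
The terms of the integrand of degree at most $k$ in $(\xi,\dot\xi)$
involve only $h_2,\dots,h_k$, and $h_k$ enters only through
$-\frac12(h_k)_{tt}$.

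Add to $h_k$ the Newtonian field of $H(t,\xi)$, harmonic of degree $k$
in $\xi$, and polynomial in $t$ vanishing to order $K$ at both ends.
This respects Steps 1 and 2 in degree $k$. It leaves the terms of
$\hat D$ of degree less than $k$ unchanged, and adds to the term of
degree $k$ the polynomial
\[
-\frac12\int_0^1H(t,J(t))\,dt,
\]
where $J$ is the Jacobi field with end values $X$, $Z$.

These polynomials fill ${\cal P}_k$. Indeed, a linear form vanishing on
all of them vanishes on each $H(J(t))$, by density of the polynomials
in $t$, and is therefore zero by richness. So we can match the term of
degree $k$ of (\ref{slices}), and pass to $k+1$.

After $k=K$, Lemma 3 gives an analytic vacuum metric $g$ with the same
$h_2,\dots,h_K$. It agrees with $g_U$ and $g_V$ to order $K$ at the
ends, and $\hat D$ agrees with $D$ to order $K$ on the product of the
slices $t=0$ and $t=1$. Both functions satisfy (\ref{HJ}), with the
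same non-zero time derivatives at $(x_0,y_0)$. Solving (\ref{HJ}) for
these derivatives, we see that $\hat D$ and $D$ agree to order $K$ in
all eight variables.

{\em Step 4: maximality.} For small $\epsilon$, the axis has no
conjugate points on $[-2\epsilon,1+2\epsilon]$. Let the space-time $M$
be a thin tube around its part $(-\epsilon,1+\epsilon)$. For $x$, $y$
close to $x_0$, $y_0$, prolong their geodesic backwards to an event $p$
with $t=-2\epsilon$. If the tube is thin enough, then, uniformly in $x$
and $y$, the map $\exp_p$ is a diffeomorphism from a neighbourhood of
the corresponding ray onto a set containing $M$.

The proper time $r$ from $p$ is thus a smooth function on $M$ with unit
timelike gradient. Every causal curve of $M$ from $x$ to $y$ has length
at most $r(y)-r(x)=\hat D(x,y)$. So $\hat D$ is the Lorentzian distance
of $M$. $\Box$

\subsection{What remains open?}

Theorem 3(b) reproduces a distance function to any finite order, and
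the space-time may depend on the order. It does not assert equality on
a whole neighbourhood, and the tube that it constructs need not be
globally hyperbolic.

The boundary between (\ref{weak}) and (\ref{strict}) is not classified
here. If $\sqrt{\alpha\beta}=G(\lambda)>0$ for some $\lambda$, the
equality case of Theorem 1 shows that a vacuum tidal matrix must be the
matrix $R_*$ of Lemma 2. Conditions on the higher derivatives may then
appear.

Finally, Theorems 1 and 2 hold for light rays, but their converse has
been proved only for timelike geodesics. Its null version would
describe all that a positioning system can learn, to finite order,
about the region crossed by its signals.

\begin{thebibliography}{99}

\bibitem{Coll13} B. Coll, {\em Relativistic positioning systems:
Perspectives and prospects}, arXiv:1302.5782 (2013).

\bibitem{Coll17} B. Coll, {\em Epistemic relativity: An experimental
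approach to physics}, arXiv:1712.05712 (2017).

\bibitem{Synge} J. L. Synge, {\em Relativity: The General Theory},
North-Holland (1960).

\bibitem{Esch} J.-H. Eschenburg, {\em The splitting theorem for
space-times with strong energy condition}, J. Differential Geom.
{\bf 27} (1988) 477.

\bibitem{Braun} M. Braun and M. S\'alamo Candal, {\em Comparison theory
for Lipschitz spacetimes}, arXiv:2603.24195 (2026).

\bibitem{Visser} M. Visser, {\em van Vleck determinants: geodesic
focussing and defocussing in Lorentzian spacetimes}, Phys. Rev. D
{\bf 47} (1993) 2395.

\bibitem{HopfGreen} E. Hopf, Proc. Nat. Acad. Sci. USA {\bf 34} (1948)
47; L. W. Green, Michigan Math. J. {\bf 5} (1958) 31.

\bibitem{BL} R. Benguria and M. Loss, {\em A simple proof of a theorem
of Laptev and Weidl}, Math. Res. Lett. {\bf 7} (2000) 195.

\bibitem{IB} R. A. Isaacson, Phys. Rev. {\bf 166} (1968) 1272;
G. A. Burnett, J. Math. Phys. {\bf 30} (1989) 90.

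\bibitem{KT} W. Klingenberg and F. Takens, {\em Generic properties of
geodesic flows}, Math. Ann. {\bf 197} (1972) 323.

\bibitem{Lazrag} A. Lazrag, {\em A geometric control proof of linear
Franks' lemma for geodesic flows}, arXiv:1401.8159 (2014).

\bibitem{Zhang} X.-H. Zhang, Phys. Rev. D {\bf 34} (1986) 991;
E. Poisson and I. Vlasov, {\em Geometry and dynamics of a tidally
deformed black hole}, arXiv:0910.4311 (2009).

\bibitem{Darmois} G. Darmois, {\em Les \'equations de la gravitation
einsteinienne}, M\'em. Sci. Math. {\bf 25} (1927).

\bibitem{Kato} T. Kato, {\em Perturbation Theory for Linear Operators},
2nd ed., Springer (1976).

\end{thebibliography}

\end{document}
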